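\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal F_\theta}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Freezing in an aggregation equation with degenerate diffusion: exact periodicity of the minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the free energy of a nonlocal aggregation equation with diffusion $\Delta\rho^m$, $1\le m<2$, on two-dimensional tori of arbitrary size and shape. We prove that its phase transition is a freezing transition: in an interval of couplings above it, the ground state is an exactly periodic triangular crystal. For $m$ close to $2$ this holds for every superstable radial interaction of finite range whose Fourier transform has a nondegenerate negative minimum on one circle. For a class of interactions close to positive type it holds for every $m\in[1,2)$, including the Kirkwood--Monroe case $m=1$. In both regimes we find the transition point to leading order.
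\end{abstract}

\section{Introduction}
The subject of this paper is the equilibrium theory, in two dimensions, of the equation
\begin{equation}\label{pde}
\rho_t=\Delta(\rho^m)+\theta\,\nabla\cdot(\rho\nabla(V*\rho)).
\end{equation}
Here $V$ is radial (see \textbf{(V1)}--\textbf{(V3)} in Section 2), $\theta\ge0$ and $1\le m<2$. A \emph{density} is a function $\rho\ge0$ on $\mathbb R^2$, periodic with respect to some lattice, whose spatial average $\av\rho$ equals $1$. On the square torus $\mathbb T_L^2$, Eq.\eqref{pde} is the equation of Chayes, Kim and Yao \cite{cky} after rescaling mass and time. It is the Wasserstein gradient flow of the free energy, whose value per unit area is
\begin{equation}\label{energy}
\F(\rho)=\Big\langle\frac{\rho^m-\rho}{m-1}+\frac\theta2\,\rho\,V*\rho\Big\rangle .
\end{equation}
For $m=1$ the first term is $\rho\log\rho$, and the Euler--Lagrange equation is the one proposed by Kirkwood and Monroe \cite{km} as a theory of crystals.

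In large volume the uniform state becomes linearly unstable at $\theta^\sharp=m/|\min\hat V|$. Let $\theta_T\le\theta^\sharp$ be the largest coupling at which it minimizes $\F$ on every torus. For $m=1$, Chayes and Panferov \cite{cp} showed that $\theta_T<\theta^\sharp$ and that the transition is discontinuous. In \cite{cky} it is shown that $\theta_T=\theta^\sharp$ for $m=2$, and a strict inequality is predicted for all other $m$. Criteria for a discontinuous transition on a fixed torus were later given in \cite{cgps} and \cite{cg}. These arguments for discontinuity use a trial state that does better than the constant, so they do not identify the new minimizer or locate $\theta_T$. The difficulty of identifying the minimizer in the presence of the constraint $\rho\ge0$ is pointed out in \cite{cky}, where results uniform in $L$ are also set as a goal.

\medskip\noindent$\bullet$ {\it The freezing transition.}\hspace{.125cm}
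We show that the new phase is a perfect triangular crystal $\rho_*$. Apart from its rigid motions, every density on every torus has strictly larger free energy than $\rho_*$. On $\mathbb T^2_L$, which does not fit the lattice, minimizers agree locally with the crystal up to a total squared error $O(L)$. This is proved in two regimes. In the first, $V$ is a general superstable interaction and $m$ is close to $2$. Then
$$\theta_T/\theta^\sharp=1-(0.11706\ldots+o(1))(2-m),$$
and the crystal persists beyond $\theta^\sharp$. In the second, $m\in[1,2)$ is arbitrary and $V$ is close to positive type. The crystal has amplitude of order one in both regimes, so the entropy cannot be replaced by a Landau expansion. In the first regime the crystal also has vacuum regions.

\medskip\noindent$\bullet$ {\it Related work and method.}\hspace{.125cm}
Proofs of exact periodicity for isotropic models are scarce; see the review \cite{bl}. Triangular ground states are known for certain systems of points \cite{t}, \cite{bpt}, \cite{ms}. One-dimensional patterns are known for several continuum functionals \cite{gll}, \cite{dr}, \cite{r}. The interaction energy without entropy is studied in \cite{su}. We know of no published proof of two-dimensional periodicity for Eq.\eqref{energy} in infinite volume.

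In our regimes the spectrum of $\rho-1$ concentrates on a circle. We first solve the limiting variational problem among \emph{all} stationary random solutions of the Helmholtz equation. We then show that defects and elastic distortions raise the free energy before the limit is taken. Several ideas are borrowed. That resonant triangles of wave vectors select the lattice is the heuristic of \cite{am}. The fourth moment identity on the circle is Zygmund's \cite{z}. Stationary limits are used as in \cite{ss}, and Lemma \ref{waves} is in the spirit of \cite{jmr}. Removing the first variation by a null Lagrangian is familiar in particle crystallization \cite{t}, \cite{ms}.

Section 2 states the theorems and reduces both regimes to one form. Section 3 solves the limiting problem. In Section 4 we construct the crystal and localize the free energy around it. Section 5 proves local rigidity, and Section 6 completes the proofs. An $L^\infty$ bound is deferred to the Appendix.

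\section{The Freezing Theorems and a Common Normal Form}
We use the following assumptions.
\begin{enumerate}
\item[\textbf{(V1)}] $V\in C^2(\mathbb R^2)$ is radial and compactly supported.
\item[\textbf{(V2)}] $\hat V$ attains its minimum $-v_0<0$ on exactly one circle of positive radius, where its second radial derivative is positive. We choose the unit of length so that this is the unit circle.
\item[\textbf{(V3)}] (Superstability) $\int\sigma\,V*\sigma\ge C^{-1}\sum_Q(\int_Q\sigma)^2$ for all $0\le\sigma\in L^1$, where $Q$ runs over the squares of the unit grid.
\end{enumerate}
Condition \textbf{(V3)} holds if $V\ge0$ and $V(0)>0$. A slightly smoothed indicator of a disk satisfies all three.

\begin{definition}\label{phases}
The system is \emph{liquid} if $\rho\equiv1$ is the only minimizer of $\F$ on every torus. It is \emph{crystalline} if there is a bounded nonconstant density $\rho_*$, periodic with respect to a triangular lattice and invariant under rotation by $\pi/3$, with the following properties.
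\begin{enumerate}
\item[(i)] $\F(\rho)\ge\F(\rho_*)$ for every density $\rho$, whatever its periods. Equality holds only if $\rho=\rho_*\circ g$ for a rigid motion $g$.
\item[(ii)] Every minimizer $\rho$ on $\mathbb T_L^2$, $L\geq 1$, satisfies, with $C$ independent of $L$,
$$\int_{\mathbb T_L^2}\min\Big\{1,\ \inf_g\|\rho-\rho_*\circ g\|^2_{L^1(B(x,1))}\Big\}\,dx\le CL .$$
\end{enumerate}
\end{definition}

Fix unit vectors with $k_1+k_2+k_3=0$ and put $\psi(y)=2\sum_j\cos(k_j\cdot y)$. Its range is $[-3,6]$, and $\av{\psi^n}=6,12,90,360$ for $n=2,3,4,5$. Let $\mathfrak m=0.3230659\ldots$ be the logarithmic Mahler measure of $1+z_1+z_2$ (see \cite{sm}), and set
$$b_T=5\mathfrak m-\tfrac52\log3+\tfrac{17}6-\tfrac{23\sqrt3}{8\pi}=0.11706\ldots$$

\begin{theorem}\label{thmA}
Let $V$ satisfy \textbf{(V1)}--\textbf{(V3)}, and write $\theta=\theta^\sharp(1-(2-m)b)$. There is $b_0>0$ such that, for every $\eta>0$ and all $m<2$ sufficiently close to $2$, the system is liquid for $b\ge b_T+\eta$ and crystalline for $-b_0\le b\le b_T-\eta$.
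\end{theorem}

For the second regime, let $V_0,V_1$ satisfy \textbf{(V1)} and, for some $s>2$,
\begin{equation}\label{family}
\hat V_0\asymp(|k|-1)^2(1+|k|)^{-2s-2},\qquad|\hat V_1|\le C(1+|k|)^{-2s},\qquad\hat V_1>0\ \text{ on }|k|=1.
\end{equation}
For example, let $V_1$ be the kernel of $(1-\Delta)^{-5}$ times a smooth radial bump of positive type, and let $V_0=(1+\Delta)^2V_1$. Define $f_m$ by $f_m(0)=f_m'(0)=0$ and $f_m''(u)=(1+u)^{m-2}$, and set
$$t_m=\min_{0<c\le1/3}\frac{\av{f_m(c\psi)}}{3c^2}.$$

\begin{theorem}\label{thmB}
Let $1\le m<2$ and $V=V_0-\sigma V_1$, with $V_0,V_1$ as in Eq.\eqref{family}. There is $t_m'\in(t_m,1)$ such that, for every $\eta>0$ and all sufficiently small $\sigma>0$, the system is liquid for $\theta/\theta^\sharp\le t_m-\eta$ and crystalline for $t_m+\eta\le\theta/\theta^\sharp\le t_m'$.
\end{theorem}

We call these two settings Case A and Case B. In Case B, \textbf{(V2)} holds for small $\sigma$ with $v_0\asymp\sigma$, after a dilation by $1+O(\sigma)$ which we assume has been made.

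Put $u=\rho-1$ and $p=2-m$, and write $f_m=\frac12u^2+p(h_p-\frac16u^3)$. Then $h_p$ vanishes to fourth order at $0$, and
\begin{equation}\label{hp}
h_p''(u)=u-\int_0^{\log(1+u)}e^{-pt}dt,\qquad h_p''''(u)=(1+p)(1+u)^{-p-2}.
\end{equation}
This also defines $h_0$. Let
$$\Theta=\frac{\theta}{2p\,\theta^\sharp},\qquad\beta=\frac1{2p}-\Theta,\qquad G(u)=\beta u^2-\tfrac16u^3+h_p(u).$$
Fix a smooth radial Fourier multiplier $0\le\Pi\le1$, equal to $1$ for $||k|-1|\le\frac14$ and to $0$ for $||k|-1|\ge\frac12$. Since $\av u=0$,
\begin{equation}\label{normal}
\frac{\F(1+u)-\F(1)}{mp}=\av{G(u)+\Theta u^2+\Theta v_0^{-1}u\,V*u}=\av{e(u)},
\end{equation}
where
$$e(u)=(Au)^2+f(u)-\gamma(\Pi u)^2,\qquad f(u)=G(u)+\gamma u^2,\qquad A=\eps^{-1}\ell(D),$$
with the following choices:
$$\begin{array}{llllll}
\text{Case A:}&\ell^2=1+\hat V/v_0,&\eps^2=1/\Theta,&\gamma=0,&I=[-1,\frac52],&s=0;\\[2pt]
\text{Case B:}&\ell^2=\hat V+v_0\Pi^2,&\eps^2=v_0/\Theta,&\gamma=\Theta,&I=[-1,\infty).&
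\end{array}$$
We give $\ell$ the sign of $|k|-1$. It is then smooth and radial, and uniformly in the parameters
\begin{equation}\label{symbol}
|\ell(k)|\asymp\min\{1,||k|-1|\}(1+|k|)^{-s},\qquad|\partial^\alpha\ell(k)|\le C_\alpha(1+|k|)^{-s}.
\end{equation}
In both cases $\eps$ is small. We need only consider functions $u$ with values in $I$. In Case A this is due to the next lemma, which is proved in the Appendix.

\begin{lemma}\label{bound}
Let $V$ satisfy \textbf{(V1)}--\textbf{(V3)}. If $(m,\theta)$ is close enough to $(2,2/v_0)$, every minimizer on every torus satisfies $u\le5/2$.
\end{lemma}

The number $5/2$ comes from the Bessel function: $\min J_0=J_0(r_0)=-j_0$ with $j_0=0.4027\ldots>2/5$.

\section{The Limiting Problem: Analysis Via Normal Modes}
In this section $p\in[0,1]$ and $\beta\geq0$ are fixed. For $-\frac16\le c\le\frac13$ write
$$P(c)=\av{G(c\psi)}=6c^2(\beta-S(c)),\qquad S(c)=\frac c3-\frac16\int_0^1(1-t)\av{\psi^2h_p''(tc\psi)}\,dt.$$
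Set $\beta_T=\max_{[0,1/3]}S$, so that $t_m=1-2p\beta_T$, and set $\lambda=h_p''(5/2)/75$.

\begin{lemma}\label{amp}
\emph{(a)} $h_p-\lambda u^4$ is convex on $[-1,\frac52]$, and $1836\lambda\beta_T>1$.

\emph{(b)} If $p=0$, then $\beta_T=S(\frac13)=b_T/2$ and $S'(\frac13)>0$.

\emph{(c)} If $\beta\ne\beta_T$, then $P$ has a unique minimizer $c_*$. For $\beta>\beta_T$ it is $0$. For $\beta<\beta_T$ we have $c_*>0$ and $\av{\psi^2G''(c_*\psi)}\in(0,\infty]$.
\end{lemma}

\begin{proof}
(a) The function $h_p''''$ is positive, decreasing and convex. By Taylor's formula $h_p''/u^2$ is decreasing, which gives the first claim, and $h_p/u^4$ is convex. Bounding the latter by its chord on $[-\frac12,1]$ and using the moments of $\psi$, we get
$$\beta_T\ge S(\tfrac16)\ge\frac1{18}-\frac{320\,h_p(-\frac12)+70\,h_p(1)}{216}.$$
The numerator is $4.671\ldots$ for $p=\frac12$ and $6.137\ldots$ for $p=1$. By Eq.\eqref{hp}, $h_p''$ increases with $p$. Hence $\lambda>0.0166$ and $\beta_T>0.0339$ for $p\le\frac12$, while $\lambda>0.0209$ and $\beta_T>0.0271$ for $p\ge\frac12$. In both ranges $1836\lambda\beta_T>1.03$.

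(b) Let $u=\psi/3$. Then $1+u=\frac13|1+z_1+z_2|^2$ with $z_1=e^{ik_1\cdot y}$ and $z_2=e^{-ik_2\cdot y}$. For $n\ge1$, the coefficient of $z_2^n$ in $\log(1+u)$ is $(-1)^{n-1}n^{-1}(1+z_1)^{-n}$ if $|\arg z_1|<2\pi/3$, and $(-1)^{n-1}n^{-1}(1+\bar z_1)^n$ otherwise. Integrating in $z_1$, we find that the Fourier coefficients on the shells of radii $1,\sqrt3,2$ are
$$\tfrac23-\tfrac{\sqrt3}{2\pi},\qquad\tfrac{\sqrt3}{4\pi}-\tfrac13,\qquad\tfrac{5\sqrt3}{8\pi}-\tfrac13 .$$
Those of $\psi^2$ are $2,2,1$. The numbers $a_n=\av{u^n\log(1+u)}$ are therefore
$$a_0=2\mathfrak m-\log3,\qquad a_1=\tfrac43-\tfrac{\sqrt3}\pi,\qquad a_2=\tfrac23a_0+\tfrac29+\tfrac{\sqrt3}{12\pi}=-0.0334\ldots$$
For $p=0$ we have $S(c)=\av{g(c\psi)}/(12c^2)$ with $g(u)=(1+u)^2\log(1+u)-u-\frac32u^2$. At $c=\frac13$,
$$\av g=a_0+2a_1+a_2-1=0.07804\ldots,\qquad\av{ug'}=2a_1+2a_2-\tfrac43=0.1637\ldots>2\av g.$$
Thus $S'(\frac13)>0$ and $S(\frac13)=b_T/2$. Since $h_p''$ is convex, $S$ is concave, and (b) follows.

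(c) We have $P(c)>0$ for $c<0$, so the case $\beta>\beta_T$ is clear. Let $\beta<\beta_T$. On the interval where $P<0$, the function $\log(-P)=\log(6c^2)+\log(S-\beta)$ has negative second derivative. This gives uniqueness, and $P''(c_*)>0$ if $c_*<\frac13$. If $c_*=\frac13$, then $h_p''\ge h_0''$ gives $\av{\psi^2G''(c_*\psi)}\ge12\beta-9a_2>0$.
\end{proof}

Call $(p,\beta)$ \emph{admissible} if $\beta\neq\beta_T$ and either $1836\lambda\beta>1$, or $p=0$ and $0\le\beta<\beta_T$. Every $\beta>\beta_T$ is admissible.

\begin{proposition}\label{limit}
Let $(p,\beta)$ be admissible. Let $u$ be a random function with translation invariant law such that $\Delta u+u=0$ and $-1\le u\le\frac52$. Then $\E\,G(u(0))\ge\min P$. Equality holds only if $u$ is almost surely a rigid motion of $c_*\psi$.
\end{proposition}

\begin{proof}
By ergodic decomposition we may assume that the law is ergodic. Let $u_a=\sum_k a_ke^{ik\cdot y}$ be the projection of $u$ onto the eigenfunctions of the translations. This is a conditional expectation (onto the Kronecker factor), so $u_a$ has values in $[-1,\frac52]$. The moduli $|a_k|$ are deterministic, and the spectral measure of $u_c=u-u_a$ has no atoms.

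\emph{Step 1: the continuous spectrum.} We claim that $\E[u_cvw]=0$ for any bounded stationary fields $v,w$ on our probability space with spectrum on the unit circle. Decompose the three fields by a smooth partition of the circle into short equal arcs. The term $\E[(u_c)_\alpha v_{\alpha'}w_{\alpha''}]$ vanishes unless the three arcs contain vectors with sum zero. So each arc occurs in boundedly many nonzero terms, and $\alpha',\alpha''$ are about $2\pi/3$ apart. The spectra of $|v_{\alpha'}|^2$ and $|w_{\alpha''}|^2$ then lie in two narrow double cones that meet only at $0$. By ergodicity these two fields are uncorrelated, so $\|v_{\alpha'}w_{\alpha''}\|_2=\|v_{\alpha'}\|_2\|w_{\alpha''}\|_2$. Summing,
$$|\E[u_cvw]|\le C\max_\alpha\|(u_c)_\alpha\|_2\|v\|_2\|w\|_2,$$
and the right side tends to zero as the arcs shrink.

Consequently $\E u^3=\E u_a^3$. Since $\beta u^2+h_p$ is strictly convex, $\E G(u)\ge\E G(u_a)$, with equality only if $u=u_a$.

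\emph{Step 2: one hexagon.} Group the frequencies into regular hexagons, so that $u_a=\sum_ju_j$. After a rigid motion, a given $u_j$ has the form $2\sum_{i=1}^3r_i\cos(k_i\cdot y+\Phi/3)$, with deterministic $r_i\ge0$ and $|\Phi|\le\pi$. Its average over the six rotations is $c_j\psi$, where $c_j=\frac13(r_1+r_2+r_3)\cos(\Phi/3)$. Jensen's inequality and $\cos\Phi\le\cos^3(\Phi/3)$ give
\begin{equation}\label{star}
\E u_j^2\ge6c_j^2,\qquad\E u_j^4\ge90c_j^4,\qquad\E u_j^3=12r_1r_2r_3\cos\Phi\le12c_j^3.
\end{equation}
Label the hexagons so that $c_1$ is largest. The lattice $\Gamma$ generated by the frequencies of $u_1$ contains no other unit vectors. Hence $u_1=\E[u_a\mid\mathcal I]$, where $\mathcal I$ consists of the events invariant under the lattice dual to $\Gamma$. In particular $u_1$ has values in $[-1,\frac52]$. The same symmetrization then gives $\E G(u_1)\ge P(c_1)$, with equality only if $u_1$ is a rigid motion of $c_1\psi$.

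\emph{Step 3: several hexagons.} Four unit vectors with sum zero form two opposite pairs. For finite sums this gives $\E u_a^4=3(\E u_a^2)^2-3\sum|a_k|^4$, which implies convergence of the series in $L^4$ and hence the same identity in general. Thus $\E u_a^4=\sum_j\E u_j^4+3\sum_{i\ne j}\E u_i^2\,\E u_j^2$. Also $\E u_a^3=\sum_j\E u_j^3$. Apply Jensen's inequality, conditionally on $\mathcal I$, to $h_p-\lambda u^4$. With $Z=\sum_{j\ge2}c_j^2$, Eq.\eqref{star} yields
\begin{equation}\label{many}
\E G(u_a)\ge\E G(u_1)+\sum_{j\ge2}c_j^2\big(6\beta-2c_j+216\lambda c_1^2\big)+90\lambda Z^2.
\end{equation}
The last two terms add up to at least $\sum_{j\geq2} c_j^2(6\beta-2c_j+306\lambda c_j^2)$. If $1836\lambda\beta>1$, this is positive unless $u_a=u_1$, and the proof is complete.

\emph{Step 4: $p=0$ and $0\le\beta<\beta_T$.} Here we use the constraint $u\ge-1$. Let $k$ be a frequency of $u_j$, $j\ge2$. A nonzero vector of $\Gamma$ of length at most $2$ is a sum of two unit vectors in only one way, and both lie in $\Gamma$. So the spectrum of $(1+u_a)\overline{a_ke^{ik\cdot y}}$ meets $\Gamma$ only at $0$, and its conditional expectation given $\mathcal I$ is the constant $|a_k|^2$. Taking moduli gives $|a_k|\le\min(1+u_1)\le1-3c_1$. Hence $c_j\le\min\{c_1,1-3c_1\}$.

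Put $z=\min\{\frac14,1-3c_1\}$. Using $\lambda>0.0166$, and treating $c_1\le\frac14$ and $c_1\ge\frac14$ separately, we obtain $c_j/3-36\lambda c_1^2\le0.184z<\beta_T$. Minimizing over $Z$, the last two terms of Eq.\eqref{many} add up to at least
$$-\frac{(0.184z-\beta)_+^2}{10\lambda}\ge-1.11\,z\,(\beta_T-\beta).$$
On the other hand $P(c_1)-P(\frac13)\ge\frac23(1-9c_1^2)(\beta_T-\beta)\ge\frac76z(\beta_T-\beta)$. This proves the inequality. Equality forces $z=0$, and then $c_j=0$ for $j\ge2$.
\end{proof}

\section{The Crystal and the Localization of the Free Energy}
From now on we consider a sequence of parameters, all in Case A or all in Case B, along which $\eps\to0$ and $(p,\beta)$ tends to an admissible pair $(\bar p,\bar\beta)$. We omit the index and pass to subsequences freely. The quantities $P,c_*,\beta_T,\lambda$ refer to the limiting pair. Constants $C$ do not depend on the index, on $u$ or on the torus.

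Suppose $\bar\beta<\beta_T$. Minimize $\av{e(U)}$ among the functions $U(y)=W(\kappa y)$ with $|\kappa-1|\le\frac1{10}$, where $W$ has the periods of $\psi$, is invariant under rotation by $\pi/3$, has mean zero and takes values in $I$. A minimizer exists by the direct method applied to Eq.\eqref{energy}. By symmetry $\Pi U=c\,\psi(\kappa\,\cdot)$ with $c$ real. We write $\hat U_k$ for the Fourier coefficients of $U$.

\begin{lemma}\label{cell}
\emph{(a)} $c\to c_*$, $\kappa=1+O(\eps)$, $\av{(AU)^2}\to0$ and $e_*:=\av{e(U)}\to\min P$. In Case A, $W\to c_*\psi$ uniformly.

\emph{(b)} There is a constant $\nu=O(1)$ such that $\Lambda:=\nu-2A^2U+2\gamma\Pi U$ equals $f'(U)$ where $U>-1$ and is at most $f'(-1)$ where $U=-1$.

\emph{(c)} $|A(k)|\le C\eps$ for $|k|=\kappa$, and
\begin{equation}\label{stress}
\sum_k|k|^2A(k)^2|\hat U_k|^2\le C,\qquad\sum_kA(k)|\hat U_k|^2\,\nabla A(k)\otimes k=0.
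\end{equation}
\end{lemma}

\begin{proof}
The competitor $c_*\psi$ gives $e_*\le\min P+o(1)$. Since $|c|\le\av{1+U}=1$ and $f$ is bounded below, $\av{(AU)^2}$ and $\av{f(U)}$ are bounded. Hence $W-c\psi\to0$ in distributions, and in $L^2$ in Case A. In Case B the function $f$ is convex. So in both cases $P(\lim c)+\limsup\av{(AU)^2}\le\min P$. This gives the limits in (a), and $\kappa=1+O(\eps)$ follows from Eq.\eqref{symbol}.

The Euler--Lagrange equation says that $mf_m'(U)$ is the truncation of $\mathrm{const}-\theta V*U$ to the range allowed by $I$. (All its terms are symmetric, so symmetric variations suffice.) Thus $U$ is bounded and continuous, and $U>-1$ if $m=1$. In Case A it is uniformly Lipschitz, so the convergence is uniform and the upper constraint is inactive. The equation can now be written as in (b). Multiplying by $1+U$ and averaging gives
$$\nu=\av{(1+U)f'(U)+2(AU)^2-2\gamma(\Pi U)^2}.$$
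This is bounded, because $|(1+u)f'(u)|\le C(1+|f(u)|)$ on $I$.

Subtract from (b) its translate by $y$, and test with $U-U(\cdot+y)$. We have $f''\ge0$ in Case B. In Case A we have $f''\ge-C$, and $A^2\to\infty$ uniformly on the higher shells. In both cases it follows that $\av{(AU-AU(\cdot+y))^2}\le C|y|^2$, which is the first part of Eq.\eqref{stress}. By symmetry, the matrix in Eq.\eqref{stress} is a multiple of the identity. Its trace vanishes because $\kappa$ is optimal. The higher shells contribute $O(1)$ to this trace, while $|\nabla A|\asymp1/\eps$ on the first shell. Hence $|A|\le C\eps$ there.
\end{proof}

Let $\M$ be the set of all translates and rotations of $U$. From now on $U$ denotes any element of $\M$. If $\bar\beta>\beta_T$, we take instead $\M=\{0\}$ and $e_*=\nu=\Lambda=0$; Lemmas \ref{chain} and \ref{null} are then trivial.

We localize at the scale $R=\log(1/\eps)$. Fix a radial Schwartz function $\chi>0$ with $\int\chi=1$ and $\hat\chi$ compactly supported. Put $\chi_x(y)=R^{-2}\chi(\frac{y-x}R)$ and $\omega(X)=(1+|X|^2)^{-4}$, and define
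$$\|w\|_x^2=R^{-2}\!\int\omega\big(\tfrac{y-x}R\big)w^2dy,\qquad N_x(w)^2=\|Aw\|_x^2+\|\Pi w\|_x^2,$$
$$n_x(w)^2=R^{-2}\!\int_{B(x,R)}\big[(Aw)^2+(\Pi w)^2\big]dy.$$
After rescaling, $\|\cdot\|_x$ is the $H^{-4}$ norm of the Fourier transform. Hence a multiplier whose derivatives of each order $j\le4$ are bounded by $BR^j$ has norm at most $CB$.

For $U\in\M$ and $w=u-U$ let
$$q(u,U)=(Aw)^2-\gamma(\Pi w)^2+f(u)-f(U)-\Lambda w.$$
Writing $D_f(u,U)=f(u)-f(U)-f'(U)(u-U)$, Lemma \ref{cell}(b) gives
\begin{equation}\label{qlow}
q(u,U)\ge(Aw)^2-\gamma(\Pi w)^2+D_f(u,U).
\end{equation}
Let $\phi$ be a Schwartz function with spectrum in $|k|\le C/R$. It integrates any function with the periods of $U$ to its mean times $\int\phi$, and $\Pi(\phi\,\Pi U)=\phi\,\Pi U$. Expanding $e(u)$ about $U$ and using $\av{(AU)^2}=\av{UA^2U}$, we obtain the exact identity
\begin{equation}\label{expand}
\int\phi\,(e(u)-\nu u)=e_*\!\int\phi+2\int AU\,\big(\phi Au-A(\phi u)\big)+\int\phi\,q(u,U).
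\end{equation}

For $U,U'\in\M$, let $\tau_z(U,U')$ be the smaller of $1$ and $\min_g\sup_{B(z,R)}|g(y)-y|$, where $g$ runs over the orientation preserving rigid motions with $U'=U\circ g$. By Eq.\eqref{stress}, $AU$ and $\Pi U$ are bounded in $H^1$ on a period cell. Therefore
\begin{equation}\label{upper}
n_x(U-U')\le C(1+|x-z|/R)\,\tau_z(U,U').
\end{equation}
Conversely,
\begin{equation}\label{lower}
\tau_z(U,U')^2\le CR^{-2}\int_{B(z,R/2)}(\Pi U-\Pi U')^2.
\end{equation}
To see this, choose $g$ with rotation angle $|\alpha|\le\pi/6$. If $R|\alpha|$ is large, the twelve plane waves involved are almost orthogonal on the ball, and the right side is bounded below. Otherwise the six functions $e^{ik\cdot y}(e^{ik\cdot(g(y)-y)}-1)$ are almost orthogonal. Their mean squares add up to at least $C^{-1}\min\{1,R^2\alpha^2+d^2\}$, where $d$ is the distance from $g(z)-z$ to the period lattice.

Given a periodic $u$, choose $U^x\in\M$ minimizing $n_x(u-U^x)$, measurably in $x$ and compatibly with the periods. Put $n(x)=n_x(u-U^x)$ and $N(x)=N_x(u-U^x)$.

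\begin{lemma}\label{chain}
We have $\av{N^2}\le C_1\av{n^2}$. Moreover, with $z=x+RH$ and averaging over $x$,
$$\av{\tau_z(U^x,U^z)^2}\le C(1+|H|)^4\av{n^2}.$$
\end{lemma}

\begin{proof}
Join $x$ to $z$ by $J\le2+|H|$ equally spaced points $x_i$, at most $R$ apart. Apply Eq.\eqref{lower} at the midpoints and then Eq.\eqref{upper}. This gives $n_z(U^x-U^z)\le CJ\sum_in(x_i)$. Squaring and averaging proves the second claim. The first follows from $N(x)^2\le C\int\omega(H)\,n_{x+RH}(u-U^x)^2dH$.
\end{proof}

The middle term of Eq.\eqref{expand} is linear in $u-U$. We now show that its average is nevertheless quadratically small. For a vector field $Z$ define
$$\widehat{T_Zv}(k')=\frac i{(2\pi)^2}\int\hat Z(k'-k)\cdot M(k',k)\,\hat v(k)\,dk,\qquad M(k',k)=\int_0^1\nabla A(k+t(k'-k))\,dt.$$
Then $T_{\nabla\phi}v=\phi Av-A(\phi v)$.

\begin{lemma}\label{null}
Let $Z=R^{-3}\zeta(\frac{y-z}R)$ with $\hat\zeta\in C_c^\infty$. Let $U,U'\in\M$ and $\tau=\tau_z(U,U')$. Then
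\begin{align}
\Big|\int AU\;T_Zw\Big|&\le\frac{C_\zeta}RN_z(w),\label{null1}\\
\Big|\int A(U'-U)\;T_Zu\Big|&\le\frac{C_\zeta}R\,\tau\,\big(\tau+N_z(u-U)\big).\label{null2}
\end{align}
For $\hat\zeta$ supported in a fixed ball, $C_\zeta$ is bounded by a Schwartz seminorm of $\zeta$. Moreover, for periodic $u$,
\begin{equation}\label{null3}
\Big|\Big\langle\int AU^x\;T_{\nabla\chi_x}u\Big\rangle\Big|\le\frac CR\av{n^2}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $M$ is replaced by a function which is bounded by $B$ together with its derivatives. After rescaling, the weights act as differential operators on the Fourier kernel. Schur's test then gives $|\int v'\,T_Zv|\le C_\zeta BR^{-1}\|v'\|_z\|v\|_z$.

The first shell of $A(U'-U)$ has norm at most $C\eps\tau$, by Lemma \ref{cell}(c). It interacts only with $\Pi w$, and there $B=C/\eps$. The other shells have norm at most $C\tau$. They interact only with frequencies $|k|\geq\frac32$, where $M(k',k)/A(k)$ and its derivatives are bounded. Thus
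$$\Big|\int A(U'-U)\,T_Zw\Big|\le C_\zeta R^{-1}\tau N_z(w),$$
and the same argument proves Eq.\eqref{null1}. For Eq.\eqref{null2} it remains to bound $\int A(U'-U)\,T_ZU$ by $C_\zeta\tau^2/R$. If $\tau\geq\frac12$, take $w=U$ in the last display.

Otherwise $U'=U\circ g$, where $|g(y)-y|\le C\tau(1+|y-z|/R)$. Let $O$ be the linear part of $g$, and expand $\int AU'\,T_ZU$ in Fourier series. Each frequency of $U'$ interacts with at most one frequency of $U$, and conversely. By Eq.\eqref{stress}, the frequencies larger than $1/\tau$ contribute at most $C_\zeta\tau^2/R$. For $|k|\le1/\tau$ we have $|O^Tk-k|\le C/R$, so $O^Tk$ interacts only with $k$. Pairing $k$ with $-k$, these terms add up to
$$\sum_{|k|\le1/\tau}A(k)|\hat U_k|^2\int Z(y)\cdot M(O^Tk,k)\,\sin\big(k\cdot(g(y)-y)\big)\,dy.$$
The same computation shows that $\int AU\,T_ZU=0$. By Lemma \ref{cell}(c),
$$\sum_k\eps^{-1}(1+|k|)^{-s}\,|A(k)|\,|k|^2|\hat U_k|^2\le C.$$
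At a cost of $C_\zeta\tau^2/R$ we may therefore replace $M$ by $\nabla A(k)$, replace the sine by its argument, and extend the sum to all $k$. The result is zero by Eq.\eqref{stress}. This proves Eq.\eqref{null2}.

Finally, $\int\chi_z\,dz=1$ and $\int\nabla\chi_x\,dx=0$. By periodicity we may exchange the average in $x$ and the integral in $z$ with an average in $z$ and an integral in $x$. Hence
$$\Big\langle\int AU^x\,T_{\nabla\chi_x}u\Big\rangle=\Big\langle\int dz\int A(U^x-U^z)\,T_{\chi_z\nabla\chi_x}u\Big\rangle.$$
For $z=x+RH$, the field $R^2\chi_z\nabla\chi_x$ has the required form with $\zeta=\chi\,\nabla\chi(\cdot+H)$. The seminorms of $\zeta$ decay rapidly in $H$. Now Eq.\eqref{null2} and Lemma \ref{chain} give Eq.\eqref{null3}.
\end{proof}

\section{Local Rigidity}
We first replace $u$ by a bounded function. In Case A let $u^*=u$. In Case B let $u^*=\min\{\varphi*u,\frac52\}$, where $\varphi\ge0$ is a standard radial mollifier of width $1/R$. In both cases $U^*-\Pi U\to0$ uniformly. In Case A this is Lemma \ref{cell}(a), and in Case B it follows from $|\hat U_k|\le C\eps|k|^s$ on the higher shells.

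Let $\Pi_R$ be the multiplier obtained from $\Pi$ by replacing $|k|-1$ with $R(|k|-1)$. For $w=u-U$ write $w^*=u^*-U^*$.

\begin{lemma}\label{reduce}
$\|w^*-\Pi_Rw\|_x+\|\Pi w-\Pi_Rw\|_x+R\,\|(|D|-1)\Pi_Rw\|_x\le CR^{-2}N_x(w)$.
\end{lemma}

\begin{proof}
Dividing by the symbol of $A$, we bound the last two terms by $\eps R^C\|Aw\|_x$. The same applies to the first term in Case A, and to $\varphi*(w-\Pi_Rw)$ in Case B. Since $\hat\varphi=1+O(R^{-2})$ near the unit circle, only the truncation remains.

Let $\mathcal C$ be the average over circles of radius $r_0$, whose symbol is $J_0(r_0|k|)$. From $\mathcal C(\varphi*u)\ge-1$ we get $j_0\,\varphi*u\le1+(\mathcal C+j_0)(\varphi*u)$. Now $(\mathcal C+j_0)(\varphi*U)\to0$ uniformly, and $1/j_0<5/2$. Hence
$$(\varphi*u-\tfrac52)_+\le j_0^{-1}|(\mathcal C+j_0)(\varphi*w)|.$$
The symbol of $\mathcal C+j_0$ vanishes on the unit circle, so the right side has norm at most $\eps R^C\|Aw\|_x$.
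\end{proof}

We now pass to the macroscopic variable $X=y/R$. Call a sequence of real functions $v(X)$ \emph{monochromatic} if it is bounded in $L^2(\omega)$ and lies within $O(R^{-2})$ of a sequence $\tilde v$ with two properties: the spectrum of $\tilde v$ lies in $||K|-R|\le1$, and $(|D|-R)\tilde v\to0$ in $L^2(\omega)$. By Lemma \ref{reduce}, $w^*(R\,\cdot)/N_0(w)$ is monochromatic.

\begin{lemma}\label{waves}
Let $v$ be monochromatic and $F=\chi v$. Let $k_1,k_2,k_3$ be convergent sequences of unit vectors with sum zero, and suppose $ve^{-iRk_j\cdot X}\rightharpoonup B_j$. Then:
\begin{enumerate}
\item[(a)] $(\lim k_j)\cdot\nabla B_j=0$;
\item[(b)] $v^2e^{-iRk_1\cdot X}\to2\bar B_2\bar B_3$ in distributions, and cyclically;
\item[(c)] $|\widehat{F^3}(K)|\le C_K\|\hat F\|_\infty+o(1)(1+\|v\|_\infty)$ for each fixed $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), test $(|D|-R)\tilde v$ against $e^{-iRk_j\cdot X}$ times a Schwartz function with compact spectrum, and use $|Rk_j+K|-R\to(\lim k_j)\cdot K$.

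The function $\tilde F=\chi\tilde v$ has spectrum in an annulus $\mathcal A$ of radius $R$ and bounded width, and $F-\tilde F=O(R^{-2})$ in $L^1\cap L^2$. Two such annuli whose centers are at distance $R+O(1)$ cross transversally, in two sets of bounded diameter. So the convolution integral for $\widehat{\tilde F^2}(Rk_1+K)$ extends only over bounded neighborhoods of $-Rk_2$ and $-Rk_3$. There $\hat{\tilde F}(-Rk_j+\cdot)$ converges boundedly to the Fourier transform of $\chi\bar B_j$. This proves (b).

The same transversality and Schur's test give $|\widehat{\tilde F^3}(K)|\le C_K\|\hat{\tilde F}\|_\infty\|\tilde F\|_2^2$. Moreover $\|\tilde F\|_\infty\le C|\mathcal A|^{1/2}\le CR^{1/2}$, so $\|F^3-\tilde F^3\|_1\le CR^{-2}(\|v\|_\infty+R^{1/2})$. This proves (c).
\end{proof}

The main result of this section is the following.

\begin{proposition}\label{rigid}
Let $x$, $U\in\M$ and a periodic $u$, with values in $I$ and finite energy, vary along the sequence. Suppose that $\delta:=N_x(u-U)>0$ and $\limsup\delta^{-2}\int\chi_xq(u,U)\le0$. Then
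$$\delta^{-2}\int\chi_xq(u,U)\to0\qquad\text{and}\qquad\min_{U'\in\M}n_x(u-U')=o(\delta).$$
\end{proposition}

\begin{proof}
Choose coordinates in which $\Pi U=c\psi(\kappa\,\cdot)$ and $x=O(1)$. Since $x/R\to0$, the shift by $x$ does not affect any limit below. All weak limits are taken in the variable $X$. By Eq.\eqref{qlow},
\begin{equation}\label{crude}
q\ge(Aw)^2-C(\Pi w)^2-C(w^*)^2.
\end{equation}
So the negative part of $\delta^{-2}q$ is bounded in $L^1(\omega)$, and its product with $\chi$ is tight. By the hypothesis, $\delta^{-2}q$ is bounded in $L^1(\chi)$. We distinguish three cases.

\medskip\emph{Case 1: $\delta\to\infty$.} Since $w^*$ is bounded, Lemma \ref{reduce} gives $\|\Pi w\|_x=o(\delta)$. Both claims follow from Eq.\eqref{crude}, with $U'=U$.

\medskip\emph{Case 2: $\delta$ has a positive finite limit.} Apply Eq.\eqref{expand} with $\phi=\chi_x$. The middle term vanishes for $u=U$, so it is $O(1/R)$ by Eq.\eqref{null1}. Also $\int\chi_xu=O(\eps)$, because $|A|\asymp1/\eps$ near $k=0$. Hence $\int\chi_xe(u)=\min P+\int\chi_xq+o(1)$. In Case B we have $f\ge0$ and $\varphi*f(u)\ge f(\varphi*u)\ge f(u^*)$, while $\|\Pi u-u^*\|_x\to0$. So in both Cases A and B,
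\begin{equation}\label{glob}
\int\chi_x\big[(Au)^2+G(u^*)\big]\le\min P+\int\chi_xq+o(1).
\end{equation}

Let $Y$ be a random point with density $\chi_x$. We have $\|u^*-\Pi_Ru\|_x=O(R^{-2})$, $\|\nabla\Pi_Ru\|_x\le C$ and $\|(\Delta+1)\Pi_Ru\|_x\to0$. So the laws of $u^*(Y+\cdot)$ are tight in $L^2_{loc}$. Their limit is translation invariant and is carried by Helmholtz solutions with values in $[-1,\frac52]$. Proposition \ref{limit} and Eq.\eqref{glob} now show that $\int\chi_xq\to0$, that $\int\chi_x(Au)^2\to0$, and that the limit law is carried by the rigid motions of $c_*\psi$. If $c_*=0$, we are done.

Let $c_*>0$. We must show that a single crystal fits on the whole scale $R$. The sequence $v=u^*(R\,\cdot)$ is monochromatic. The frequencies of $\psi^2-2\psi$ have lengths $0,\sqrt3,2$. Averaging over balls of large fixed radius in $y$, we deduce from the limit law that
$$v^2\rightharpoonup6c_*^2,\qquad v^3\rightharpoonup12c_*^3,\qquad(v^2-2c_*v)e^{-iRk\cdot X}\rightharpoonup0$$
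for every sequence of unit vectors $k$.

By the second limit and Lemma \ref{waves}(c), $\|\hat F\|_\infty$ is bounded below. So we can choose the vectors $k_j$ in that lemma with $B_1\not\equiv0$. The third limit and Lemma \ref{waves}(b) give $\bar B_2\bar B_3=c_*B_1$, and cyclically. Hence the $B_j$ have a common modulus, with values in $\{0,c_*\}$. By Lemma \ref{waves}(a) this modulus is constant in three directions, so it is identically $c_*$. Thus $B_1B_2B_3=c_*^3$, and $B_j$ depends only on $X_j=(\lim k_j)^\perp\cdot X$, where $X_1+X_2+X_3=0$. This is Pexider's equation, whose measurable solutions are
$$B_j=c_*e^{i(\alpha X_j+\alpha_j)},\qquad\alpha_1+\alpha_2+\alpha_3\in2\pi\mathbb Z.$$
Since $v^2\rightharpoonup2\sum|B_j|^2$, we have $v-2\,\mathrm{Re}\sum B_je^{iRk_j\cdot X}\to0$ in $L^2_{loc}$. Let $U'\in\M$ have the phases $\alpha_j$ and the directions $k_j$ rotated by $\alpha/R$. Then $n_x(u-U')\to0$, by Lemma \ref{cell}(a).

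\medskip\emph{Case 3: $\delta\to0$.} Let the measure $\mathfrak e$ be the local weak limit of $\delta^{-2}q(RX)\,dX$. Then
\begin{equation}\label{mass}
\int\chi\,d\mathfrak e\le\liminf\delta^{-2}\int\chi_xq\le0.
\end{equation}
We claim that $\mathfrak e$ dominates the weak limit of
\begin{equation}\label{qstar}
\frac{(Aw)^2+D_G(u^*,U^*)}{\delta^2}=\frac{(Aw)^2}{\delta^2}+\beta v^2-\frac12U^*v^2-\frac\delta6v^3+\frac{D_{h_p}(u^*,U^*)}{\delta^2},
\end{equation}
where $v=w^*(R\,\cdot)/\delta$. In Case A this is Eq.\eqref{qlow}. In Case B,
$$D_f(u,U)=\frac1p\int_0^1\frac{(1-t)\,w^2}{(1+U+tw)^p}\,dt$$
is jointly convex in $(u,U)$, because $p\le1$. Therefore $\varphi*D_f(u,U)\ge D_f(\varphi*u,U^*)\ge D_f(u^*,U^*)$. Mollification does not change the weak limit, and $\|\Pi w-w^*\|_x=o(\delta)$, so the claim follows.

Since $\delta v$ is uniformly bounded, Lemma \ref{waves}(c) gives $\delta v^3\to0$ in distributions. If $c_*=0$, then $\bar\beta>0$ and $U^*=0$, and Eqs.\eqref{mass} and \eqref{qstar} finish the proof. Assume $c_*>0$.

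\emph{A lower bound for $\mathfrak e$.} Let $B_j$ be the amplitudes of $v$ for the wave vectors $k_j$ of $\psi$. For $B\in\mathbb C^3$ put $w_B(y)=2\,\mathrm{Re}\sum B_je^{ik_j\cdot y}$. If $\Psi$ is continuous and has the periods of $\psi$, then $\Psi(RX)v\rightharpoonup\av{\Psi w_{B(X)}}$, because $\tilde v$ has no spectrum near the other shells. By Lemma \ref{waves}(b),
$$U^*v^2\to c_*\av{\psi w_B^2}=4c_*\mathrm{Re}\sum_{i<j}B_iB_j.$$
Let $0\le\zeta\le1$ be a continuous function of $c_*\psi$ which vanishes where $c_*\psi$ is near $-1$. Fix $B'\in\mathbb C^3$. On the support of $\zeta$, bound the convex function $D_{h_p}(\cdot,U^*)$ below by its tangent at $U^*+\delta w_{B'}$. This gives
$$\delta^{-2}D_{h_p}(u^*,U^*)\ge\zeta\,h_{\bar p}''(c_*\psi)\big(w_{B'}v-\tfrac12w_{B'}^2\big)-o(1)(1+|v|)$$
on compact sets. Pass to the limit and take the supremum over a countable dense set of $B'$. Treating $v^2$ in the same way, we obtain
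\begin{equation}\label{Q}
\mathfrak e\ge Q(B(X))\,dX,\qquad Q(B)=\Big\langle\Big(\bar\beta-\frac{c_*}2\psi+\frac12\zeta\,h_{\bar p}''(c_*\psi)\Big)w_B^2\Big\rangle.
\end{equation}

The form $Q$ is invariant under cyclic permutations and conjugation of $B$. It therefore splits over four subspaces: the real multiples of $(1,1,1)$, its imaginary multiples, the real vectors with sum zero, and the imaginary vectors with sum zero. On the first it is positive by Lemma \ref{amp}(c), once $\zeta$ is chosen close enough to $1$. On the second and third it is positive because $\mathrm{Re}\sum_{i<j}B_iB_j<0$ there. The fourth consists of the translations $B_j=ic_*k_j\cdot\xi$. On it $Q$ may be negative, since we have discarded the force exerted by the constraint. We recover this loss by changing the reference crystal.

\emph{Changing the reference.} Let $\xi(X)$ be an infinitesimal rigid motion. Choose rigid motions $g$ with $(g(RX)-RX)/\delta\to\xi(X)$, and let $U'=U\circ g$. Subtract the identities \eqref{expand} for $U$ and $U'$, with $\phi=\chi_xe^{-iK\cdot y/R}$. By Eq.\eqref{null2},
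$$\delta^{-2}\int\phi\,\big(q(u,U')-q(u,U)\big)=O(1/R)\quad\text{for each fixed }K.$$
Thus $\delta^{-2}q(u,U')$ is also bounded in $L^1(\chi)$ and has the \emph{same} limit $\mathfrak e$. The amplitudes, however, become $B_j-ic_*k_j\cdot\xi$. Apply Eq.\eqref{Q} for a countable dense set of constant vectors $\xi$ and take the supremum. This removes the fourth component at almost every point, so
$$\mathfrak e\ge C^{-1}\Big(\sum_j(\mathrm{Re}\,B_j)^2+\Big(\sum_j\mathrm{Im}\,B_j\Big)^2\Big)dX.$$
With Eq.\eqref{mass}, this proves the first assertion of the proposition. It also shows that $\mathfrak e=0$ and that $B_j=ic_*k_j\cdot\xi(X)$ for some vector field $\xi$.

By Lemma \ref{waves}(a), $k_j\cdot(\nabla\xi)k_j=0$ for $j=1,2,3$. So the symmetric gradient of $\xi$ vanishes, and $\xi$ is an infinitesimal rigid motion. Replacing $U$ by the corresponding $U'$, we may assume that $B=0$. The third and fourth terms of Eq.\eqref{qstar} then tend to zero in distributions. By Lemma \ref{amp}(a), $D_{h_p}(u^*,U^*)\ge2\lambda(U^*w^*)^2$. Since $\mathfrak e=0$, both $Aw/\delta$ and $\psi(R\,\cdot)v$ tend to zero in $L^2_{loc}$.

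Finally, Rellich's theorem on each period cell gives
$$\|\tilde F\|_2\le\frac1{4R}\|\nabla\tilde F\|_2+C\|\psi(R\,\cdot)\tilde F\|_2,\qquad \tilde F=\chi\tilde v.$$
As $\|\nabla\tilde F\|_2\le2R\|\tilde F\|_2$, we get $\tilde F\to0$ in $L^2$. Hence $\Pi w/\delta\to0$ in $L^2_{loc}$, and $n_x(u-U')=o(\delta)$.
\end{proof}

\section{Proof of the Freezing Theorems}
\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Consider a sequence as in Section 4. Let $u$ be periodic, with mean zero, finite energy and values in $I$. Average Eq.\eqref{expand} over $x$, with $\phi=\chi_x$ and $U=U^x$. By Eq.\eqref{null3},
\begin{equation}\label{sum}
\av{e(u)}-e_*=\av E+O(R^{-1})\av{n^2},\qquad E(x):=\int\chi_xq(u,U^x).
\end{equation}
Arguing by contradiction, Proposition \ref{rigid} gives two bounds which are uniform in $u$ and $x$. First, $E\ge-o(1)N^2$. Second, far enough along the sequence, $E\ge C^{-1}n^2$ wherever $N^2\le2C_1n^2$. By Lemma \ref{chain}, the set where $N^2\le2C_1n^2$ carries at least half of $\av{n^2}$. Hence, far enough along the sequence, and for all tori at once,
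\begin{equation}\label{main}
\av{e(u)}-e_*\ge C^{-1}\av{N^2}.
\end{equation}
If the left side vanishes, then $N(x)=0$ for some $x$, and so $u=U^x$ on the whole plane.

By Eq.\eqref{normal}, and Lemma \ref{bound} in Case A, the system is therefore liquid if $\bar\beta>\beta_T$. If $\bar\beta<\beta_T$, it satisfies Definition \ref{phases}(i) with $\rho_*=1+U$.

For (ii) we fix the parameters and allow constants to depend on them. Restrict $\rho_*$ to a square of side $L$, extend it periodically and normalize its mass. This competitor shows that a minimizer on $\mathbb T^2_L$ has $\av{e(u)}-e_*\le C/L$. By Eqs.\eqref{main} and \eqref{sum}, both $\av{N^2}$ and $\av E$ are at most $C/L$. In Case A we conclude from $\|u-U^x\|_x\le CN(x)$. In Case B, Eq.\eqref{qlow} gives $\av{\int\chi_xD_f(u,U^x)}\le C/L$, and we conclude from $D_f\ge C^{-1}\min\{w^2,|w|\}$.

The sequence was arbitrary. So each admissible $\bar\beta$ (with $2p\bar\beta<1$ in Case B) has a neighborhood on which the conclusion holds for all small $\eps$. In Case A we have $b=2\beta$. The neighborhood of $\bar\beta=0$ determines $b_0$, and compactness covers $0\le b\le b_T-\eta$. In Case B we have $\theta/\theta^\sharp=1-2p\beta$, and we take $t_m'=1-2p\beta'$ with any $\beta'\in(\frac1{1836\lambda},\beta_T)$.

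Finally, for $\rho\not\equiv1$ the difference $\F(\rho)-\F(1)$ is affine in $\theta$ and positive at $\theta=0$. So a system which is liquid at one value of $\theta$ is liquid at all smaller values.
\end{proof}

\begin{remark}
In Theorem \ref{thmA}, for fixed $b\in[0,b_T)$, the crystal converges locally uniformly to $1+\psi/3$ as $m\to2$. For $m$ near $2$ it vanishes on a set of positive measure. Otherwise Lemma \ref{cell}(b) would give $2\av{(AU)^2}+\av{UG'(U)}=0$. But the left side tends to $\frac13P'(\frac13)$, which is negative by Lemma \ref{amp}(b).
\end{remark}

\begin{remark}
The theorems leave out a shrinking window around $\theta_T$, where liquid and crystal are expected to coexist. They also do not cover $m=2$ with $\theta>\theta^\sharp$. There the limiting problem is to maximize $\E u^2$ among the fields of Proposition \ref{limit}. We expect the maximum to be $2/3$, attained by $\psi/3$, but have not proved this.
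\end{remark}

\section{Appendix: Proof of Lemma \ref{bound}}
\begin{proof}
We use twice the identity
\begin{equation}\label{ims}
\int\phi^2v\,V*v=\int\phi v\,V*(\phi v)+\frac12\iint V(y-y')\big(\phi(y)-\phi(y')\big)^2v(y)v(y').
\end{equation}
A minimizer satisfies $\frac m{m-1}\rho^{m-1}=(\mu-\theta V*\rho)_+$, with $\mu=\av{\frac m{m-1}\rho^m+\theta\rho V*\rho}$. By \textbf{(V3)}, $\av{\rho V*\rho}\ge0$. So $\F(\rho)\le\F(1)$ implies $0\le\mu\le C$.

Take $\phi=e^{-|y-x|/T}$ with $T$ large and fixed, and let $\Sigma=\sum_Q(\int_Q\phi\rho)^2$. The equation gives $\theta\int\phi^2\rho V*\rho\le\mu\int\phi^2\rho$. By Eq.\eqref{ims} and \textbf{(V3)}, the left side is at least $\theta(C^{-1}-CT^{-2})\Sigma$. The right side is at most $C_T\Sigma^{1/2}$. Hence the mass of $\rho$ in each unit square is bounded. By the equation, $\rho$ is then bounded and Lipschitz, uniformly in the torus.

Now take any sequence of minimizers with $(m,\theta)\to(2,2/v_0)$, translated so that their maxima are at the origin. Let $a=1+\hat V/v_0=\ell^2$. Then
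$$0\ge\F(\rho)-\F(1)=\av{u\,a(D)u}+o(1),$$
and therefore $\mu\to2a(0)$. A locally uniform limit $u$ is bounded and satisfies
$$u\ge-1,\qquad a(D)u\ge0,\qquad(1+u)\,a(D)u=0.$$
In particular $u\,a(D)u\le0$. By Eq.\eqref{ims}, $\|\ell(D)(\phi u)\|_2^2\le C\|\nabla\phi\|_2^2$ for all $\phi\in C_c^\infty$. In the plane there are cutoffs $\phi\uparrow1$ with $\|\nabla\phi\|_2\to0$. Thus $\ell(D)u=0$, that is, $\Delta u+u=0$.

The average of $u$ over the circle $|y|=r_0$ is then $-j_0u(0)$, and it is at least $-1$. So $u(0)\le1/j_0<5/2$, which proves the lemma.
\end{proof}

\begin{thebibliography}{CGPS}
\bibitem[AM]{am} S. Alexander and J. McTague, Should all crystals be bcc? Landau theory of solidification and crystal nucleation, \emph{Phys. Rev. Lett.}, 41(1978): 702-705.
\bibitem[BL]{bl} X. Blanc and M. Lewin, The crystallization conjecture: a review, \emph{EMS Surv. Math. Sci.}, 2(2015): 255-306.
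\bibitem[BPT]{bpt} D. P. Bourne, M. A. Peletier and F. Theil, Optimality of the triangular lattice for a particle system with Wasserstein interaction, \emph{Comm. Math. Phys.}, 329(2014): 117-140.
\bibitem[CG]{cg} J. A. Carrillo and R. S. Gvalani, Phase transitions for nonlinear nonlocal aggregation-diffusion equations, \emph{Comm. Math. Phys.}, 382(2021): 485-545.
\bibitem[CGPS]{cgps} J. A. Carrillo, R. S. Gvalani, G. A. Pavliotis and A. Schlichting, Long-time behaviour and phase transitions for the McKean--Vlasov equation on the torus, \emph{Arch. Ration. Mech. Anal.}, 235(2020): 635-690.
\bibitem[CKY]{cky} L. Chayes, I. Kim and Y. Yao, An aggregation equation with degenerate diffusion: qualitative property of solutions, \emph{SIAM J. Math. Anal.}, 45(2013): 2995-3018.
\bibitem[CP]{cp} L. Chayes and V. Panferov, The McKean--Vlasov equation in finite volume, \emph{J. Stat. Phys.}, 138(2010): 351-380.
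\bibitem[DR]{dr} S. Daneri and E. Runa, A rigorous approach to pattern formation for isotropic isoperimetric problems with competing nonlocal interactions, arXiv:2406.13773.
\bibitem[GLL]{gll} A. Giuliani, J. L. Lebowitz and E. H. Lieb, Periodic minimizers in 1D local mean field theory, \emph{Comm. Math. Phys.}, 286(2009): 163-177.
\bibitem[JMR]{jmr} J.-L. Joly, G. M\'etivier and J. Rauch, Trilinear compensated compactness and nonlinear geometric optics, \emph{Ann. of Math.}, 142(1995): 121-169.
\bibitem[KM]{km} J. G. Kirkwood and E. Monroe, Statistical mechanics of fusion, \emph{J. Chem. Phys.}, 9(1941): 514-526.
\bibitem[MS]{ms} C. B. Muratov and T. M. Simon, Wigner crystallization in the plane, arXiv:2612.00414.
\bibitem[R]{r} D. Reggiani, Global minimality of lamellae for isotropic Ohta--Kawasaki and Yukawa energies, arXiv:2610.08485.
\bibitem[SS]{ss} E. Sandier and S. Serfaty, From the Ginzburg--Landau model to vortex lattice problems, \emph{Comm. Math. Phys.}, 313(2012): 635-743.
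\bibitem[Sm]{sm} C. J. Smyth, On measures of polynomials in several variables, \emph{Bull. Austral. Math. Soc.}, 23(1981): 49-63.
\bibitem[Su]{su} A. S\"ut\H{o}, Ground state at high density, \emph{Comm. Math. Phys.}, 305(2011): 657-710.
\bibitem[T]{t} F. Theil, A proof of crystallization in two dimensions, \emph{Comm. Math. Phys.}, 262(2006): 209-236.
\bibitem[Z]{z} A. Zygmund, On Fourier coefficients and transforms of functions of two variables, \emph{Studia Math.}, 50(1974): 189-201.
\end{thebibliography}
\end{document}
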